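\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fe}{\mathfrak e}
\newcommand{\eps}{\varepsilon}

\title[Almost sure scattering for supercritical gKdV]{Almost sure global well-posedness and scattering for the supercritical defocusing generalized KdV equation with localized data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing generalized Korteweg--de Vries equation on the line with nonlinearity $\partial_x(u^{k+1})$, where $k\ge6$ is even. For large, spatially localized random data below the scaling regularity $\frac12-\frac2k$, we prove almost sure global existence, uniqueness and scattering. The regularity $s=\frac7{50}$ is admissible for every $k$. For $k\le24$ and localized Gaussian Fourier series, every $s>0$ is admissible. The proof combines two Morawetz estimates with a uniqueness theorem for solutions that may grow as $x\to-\infty$.
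\end{abstract}

\maketitle

\section{Introduction}

This article concerns real-valued solutions of the defocusing generalized Korteweg--de Vries equation
\begin{equation}\label{gkdv}
\left\{\begin{aligned}
\partial_tu+\partial_x^3u&=\partial_x(u^{k+1})\quad\text{on }\R\times\R,\\
u|_{t=0}&=u_0\in H^s(\R),
\end{aligned}\right.
\end{equation}
where $k\ge6$ is an even integer. We show that large random data of supercritical regularity, with a mild decay in space, almost surely generate a unique global solution that scatters.

The rescaling $u(t,x)\mapsto\lambda^{2/k}u(\lambda^3t,\lambda x)$ maps solutions to solutions and preserves the $\dot H^{s_c}$ norm of the data, where
\[
s_c=\frac12-\frac2k\in\Bigl[\frac16,\frac12\Bigr).
\]
Smooth solutions conserve the mass and the energy,
\[
M=\int u^2\,dx,\qquad E=\int\frac12u_x^2+\frac{u^{k+2}}{k+2}\,dx.
\]
The mass is supercritical, and the energy is infinite for the data considered here.

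Kenig--Ponce--Vega \cite{KPV93} proved local well-posedness and small data global well-posedness at the regularity $s_c$. For large data, Farah--Linares--Pastor \cite{FLP} obtained global well-posedness for $s>\frac{4(k-1)}{5k}$, and Farah--Linares--Pastor--Visciglia \cite{FLPV} proved scattering in $H^1$. In the mass-critical case $k=4$, scattering in $L^2$ is due to Dodson \cite{Dodson}. Both scattering results rest on a monotonicity formula of Tao \cite{Tao}.

The probabilistic approach to rough data goes back to Bourgain \cite{Bourgain} and Burq--Tzvetkov \cite{BT}. For \eqref{gkdv}, Hwang--Kwak \cite{HK} proved almost sure local well-posedness below $s_c$. Yan--Yan--Duan--Huang \cite{YYDH} extended the range to $s>\max\{\frac{s_c}{k+1},\frac16-\frac2k\}$. Neither work assumes spatial decay. The global probabilistic results for large solutions that we know of concern other settings, such as Gibbs measures on the circle \cite{ORT} and additive noise in the energy space \cite{BTY}. For the one-dimensional Schr\"odinger equation, Burq--Thomann--Tzvetkov \cite{BTT} proved scattering for localized random data by means of the lens transform, which is not available for \eqref{gkdv}. To our knowledge, almost sure global well-posedness of \eqref{gkdv} for large data below $s_c$ has been open for every $k\ge6$.

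\subsection{The random data}

Let $(g_n)_{n\ge0}$ be independent standard Gaussian random variables, with $g_0$ real and the others complex, and set $g_{-n}=\overline{g_n}$. Fix an even, non-negative $\psi\in C_c^\infty((-1,1))$ with $\sum_{n\in\Z}\psi(\xi-n)=1$. The Wiener randomization of a real-valued function $f$, introduced in \cite{ZF,LM,BOP}, is
\begin{equation}\label{wiener}
f^\omega=\sum_{n\in\Z}g_n(\omega)f_n,\qquad \widehat{f_n}(\xi)=\psi(\xi-n)\widehat f(\xi).
\end{equation}
Randomization does not improve Sobolev regularity, compare \cite[Lemma B.1]{BT}. We also treat the localized Gaussian Fourier series
\begin{equation}\label{series}
\phi_r^\omega(x)=\phi(x)\sum_{n\in\Z}\frac{g_n(\omega)}{\la n\ra^{r}}e^{inx},\qquad \phi\in C_c^\infty(\R;\R).
\end{equation}
It lies almost surely in $H^s$ for $s<r-\frac12$.

\subsection{Main results and outline of the argument}

Let $S(t)=e^{-t\partial_x^3}$. By a \emph{smooth solution} we mean a solution with data in $H^\infty=\bigcap_mH^m$. Such solutions are global and stay in $H^\infty$, by \cite{KPV93} and the conservation laws. Set
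\[
s_*=\max\Bigl\{0,\frac{7k-172}{50k}\Bigr\}.
\]
Thus $s_*=0$ for $k\le24$, and $s_*<\frac7{50}<s_c$ for all $k$.

Our first theorem says that, for localized data, it is enough to control the flow up to some positive time, however short.

\begin{theorem}\label{thm:cont}
Let $s_*<s<\frac12$ and $\tau>0$. Let $u_n$ be smooth solutions such that $u_n(\tau)$ converges in $L^2$ and
\begin{equation}\label{hyp}
\sup_n\Bigl(\int x_+u_n(0,x)^2\,dx+\int\la x\ra^su_n(\tau,x)^2\,dx\Bigr)<\infty.
\end{equation}
Then $u_n$ converges in $C([\tau,T];L^2)$ for every $T>\tau$. The limit $u$ belongs to $C([\tau,\infty);H^s)$, solves the equation in the sense of distributions, and is determined by $u(\tau)$. Moreover, $S(-t)u(t)$ converges in $H^s$ as $t\to+\infty$.
\end{theorem}

The starting point is that mass and energy flow to the left. As Kato \cite{Kato} observed, decay on the right therefore makes the local energy finite at positive times. This does not give uniqueness, because the solution may concentrate at smaller and smaller scales as $x\to-\infty$. We do not exclude this behavior. We show that it cannot affect the solution in a bounded region.

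A disturbance at $x=-X$ reaches the origin with strength about $\exp(-cX^{3/2})$, which is the decay rate of the Airy function. On the other hand, a localized interaction Morawetz estimate shows that the nonlinearity amplifies it by at most $\exp(o(X^{3/2}))$. This comparison is the source of the exponent $s_*$. At large times, the same Morawetz estimate makes different parts of the Duhamel integral almost orthogonal. A second monotone functional, with weights depending on $x/t$, controls the high frequencies in $H^s$ uniformly in time.

The next theorem supplies the short time control under a condition on the free evolution alone. The Littlewood--Paley projections $P_\lambda$ and $P_{\le\lambda}$ are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:det}
Let $s_*<s<\frac12$, and let $u_0\in H^s$ satisfy $|x|^{1/2}u_0\in L^2$. Suppose that
\begin{equation}\label{maxhyp}
\sup_{\lambda\ge1}\lambda^{-\alpha}\|S(t)P_\lambda u_0\|_{L^k_xL^\infty_t(\R\times[-1,1])}<\infty
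\end{equation}
for some $\alpha$ with
\begin{equation}\label{alpha}
0<\alpha<\frac1k,\qquad (k-1)\alpha<\frac12+\frac1k+s.
\end{equation}
Then \eqref{gkdv} has a unique global solution $u\in C(\R;H^s)$ in the sense of Remark~\ref{rem:unique}. The smooth solutions with data $P_{\le N}u_0$ converge to $u$ in $C([-T,T];L^2)$ for every $T$. There exist $u_\pm\in H^s$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-S(t)u_\pm\|_{H^s}=0.
\]
\end{theorem}

\begin{remark}\label{rem:unique}
On a short interval $[-\tau,\tau]$, the function $u$ is the only solution of the Duhamel equation in the space $Z$ of Section~\ref{sec:local}. On each interval $[\tau,T]$, it is the only continuation in the class \eqref{class}, with the exponents chosen in Section~\ref{sec:global}. The same holds for the reflected solution $u(-t,-x)$.
\end{remark}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $k\ge6$ be even. In each of the following cases, the conclusions of Theorem~\ref{thm:det} hold for almost every $\omega$.
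\begin{enumerate}
\item[(i)] $u_0=f^\omega$, where $f\in H^s$ is real-valued, $|x|^{1/2}f\in L^2$, and
\[
\max\Bigl\{s_*,\frac{s_c}k\Bigr\}<s<\frac12.
\]
\item[(ii)] $u_0=\phi_r^\omega$, where $s_*<s<\min\{r-\frac12,\frac12\}$.
\end{enumerate}
\end{theorem}

There is no smallness assumption. For $k=6$, part (i) requires $s>\frac1{36}$, whereas $s_c=\frac16$. For $k\le24$, part (ii) covers all $r>\frac12$, which is the whole range where \eqref{series} has finite mass.

\begin{remark}
Spatial decay is essential to our proof, and the global problem for the Wiener randomization of an arbitrary $f\in H^s$ remains open. We do not claim that the exponents $s_*$ and $s_c/k$ are optimal.
\end{remark}

\subsection*{Notation}
We set $p=k+1$, $x_+=\max\{x,0\}$ and $\la x\ra=(1+x^2)^{1/2}$. The notation $A\lesssim B$ means $A\le CB$. Constants may always depend on $k$, $s$ and fixed cutoff functions, and further dependence is indicated where it occurs. We write $\|\cdot\|_b$ for the norm of $L^b_x(\R)$ and $(\cdot,\cdot)$ for the $L^2$ inner product.

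\section{Deterministic preliminaries}\label{sec:prelim}

\subsection{Linear estimates}
Frequencies $\lambda,\mu,N$ range over $\{1,2,4,\dots\}$. The operator $P_{\le\lambda}$ has symbol $\varphi(\xi/\lambda)$, where $\varphi\in C_c^\infty((-2,2))$ is even, $0\le\varphi\le1$, and $\varphi=1$ on $[-1,1]$. We put $P_{>\lambda}=1-P_{\le\lambda}$, $P_1=P_{\le1}$, and $P_\lambda=P_{\le\lambda}-P_{\le\lambda/2}$ for $\lambda\ge2$.

\begin{proposition}[\cite{KPV91,KPV93}]
The following estimates hold:
\begin{gather}
\||\partial_x|^{1/2}S(t)f\|_\infty\lesssim|t|^{-1/2}\|f\|_1,\label{disp}\\
\|\partial_xS(t)f\|_{L^\infty_xL^2_t}+\|S(t)f\|_{L^5_xL^{10}_t}+\||\partial_x|^{1/4}S(t)f\|_{L^4_tL^\infty_x}\lesssim\|f\|_2,\label{stri}\\
\|S(t)f\|_{L^4_xL^\infty_t}\lesssim\||\partial_x|^{1/4}f\|_2,\label{max}\\
\Bigl\|\partial_x^2\int_0^tS(t-t')H(t')\,dt'\Bigr\|_{L^\infty_xL^2_t}\lesssim\|H\|_{L^1_xL^2_t}.\label{double}
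\end{gather}
\end{proposition}

We use the Christ--Kiselev lemma \cite{CK} in its form for mixed norms, see \cite{MR,BP}. It allows one to restrict a time integral to $t'<t$ whenever both exponents of the source space are smaller than both exponents of the target space.

\begin{lemma}\label{lem:lin}
Let $w\in C(J;L^2)$ solve $w_t+w_{xxx}=H_x+G$ on a compact interval $J$. With all time norms taken over $J$,
\begin{equation}\label{lin1}
\|w\|_{L^5_xL^{10}_t}+\|w_x\|_{L^\infty_xL^2_t}\lesssim\|w\|_{L^\infty_tL^2_x}+\||\partial_x|^{3/4}H\|_{L^{4/3}_tL^1_x}+\|G\|_{L^1_tL^2_x}.
\end{equation}
If $G=0$ and $0\in J\subset[-1,1]$, then
\begin{multline}\label{lin2}
\|P_\lambda w\|_{L^\infty_tL^2_x}+\lambda\|P_\lambda w\|_{L^\infty_xL^2_t}+\lambda^{\frac1k-\frac12}\|P_\lambda w\|_{L^k_xL^\infty_t}\\
\lesssim\|P_\lambda w(0)\|_2+\|P_\lambda H\|_{L^1_xL^2_t}.
\end{multline}
\end{lemma}

\begin{proof}
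For \eqref{lin1}, compose the first two estimates in \eqref{stri} with the dual of the third, and apply the Christ--Kiselev lemma. The term $G$ is handled by Minkowski's inequality.

The first two terms in \eqref{lin2} are bounded by the first estimate in \eqref{stri}, its dual, and \eqref{double}. When $\lambda=1$, the second term is bounded by the first through Bernstein's inequality. Interpolating \eqref{max} with Bernstein's inequality bounds the third term for free solutions. The dual smoothing estimate and the Christ--Kiselev lemma then give the inhomogeneous bound.
\end{proof}

The next lemma expresses that waves of frequency at most $\lambda$ cannot keep up with a speed much larger than $\lambda^2$.

\begin{lemma}\label{lem:prop}
There is $C_0\ge2$ such that for $\Lambda\ge C_0\lambda^2$,
\[
\int_1^\infty\int_{\Lambda t\le-x\le2\Lambda t}|S(t)P_{\le\lambda}f|^2\,dx\,\frac{dt}t\lesssim\|f\|_2^2.
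\]
\end{lemma}

\begin{proof}
We may take $f$ real with $\|f\|_2=1$. Put $w=S(t)P_{\le\lambda}f$ and $y=-x/(\Lambda t)$. Let $\theta\in C_c^\infty((\frac12,3))$ equal $1$ on $[1,2]$, and let $b'=\theta^2$. Then
\[
\frac d{dt}\int b(y)w^2\,dx=-\frac1t\int y\theta(y)^2w^2\,dx+\frac3{\Lambda t}\int\theta(y)^2w_x^2\,dx+O(t^{-3}).
\]
We have $w_x=K*w$, where the kernel $K$ of $\partial_xP_{\le2\lambda}$ satisfies $\|K\|_1\lesssim\lambda$ and $\|xK\|_1\lesssim1$. Hence $\|\theta(y)w_x\|_2\lesssim\lambda\|\theta(y)w\|_2+t^{-1}$. For large $C_0$, the derivative above is therefore at most $-\frac1{4t}\|\theta(y)w\|_2^2+O(t^{-3})$. Since $b$ is bounded, integration gives the claim.
\end{proof}

\subsection{Local conservation laws}
For a smooth solution define, as in \cite{Tao},
\begin{align*}
\rho&=u^2,& j&=3u_x^2+\frac{2p}{p+1}u^{p+1},\\
e&=\frac12u_x^2+\frac{u^{p+1}}{p+1},& q&=\frac32u_{xx}^2+2pu^{p-1}u_x^2+\frac12u^{2p}.
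\end{align*}
All four are non-negative, $j$ is comparable to $e$, and
\begin{equation}\label{laws}
\rho_t+\rho_{xxx}=j_x,\qquad e_t+e_{xxx}=q_x.
\end{equation}
For a smooth weight $a(t,x)$ that is bounded together with its derivatives, it follows that
\begin{equation}\label{weight}
\frac d{dt}\int a\rho\,dx=\int(a_t+a_{xxx})\rho-a_xj\,dx,
\end{equation}
and likewise for the pair $(e,q)$. We record the resulting forms of Kato's smoothing effect \cite{Kato}.

\begin{lemma}
For $L>0$, a compact interval $J$ and $t\ge0$,
\begin{gather}
\int_J\int_{|x|\le L}j\lesssim L\Bigl(1+\frac{|J|}{L^3}\Bigr)M,\qquad
\int_J\int_{|x|\le L}q\lesssim L\Bigl(1+\frac{|J|}{L^3}\Bigr)\sup_J\int_{x\ge-2L}e,\label{kato}\\
\int_0^t\int_{x\ge-2L}j+\int x_+\rho(t)\lesssim\int x_+\rho(0)+\int\min\{L,|x|\}\rho(t)+\frac{tM}{L^2}.\label{right}
\end{gather}
\end{lemma}

\begin{proof}
Use \eqref{weight} with $a=Lb(x/L)$, where $b$ is smooth and non-decreasing. For \eqref{kato}, take $b=0$ on $(-\infty,-2]$, $b'\ge1$ on $[-1,1]$, and $b$ constant on $[2,\infty)$. For \eqref{right}, take $b(z)=z$ for $z\ge-2$ and $b$ constant for $z\le-3$. This unbounded weight is justified by cutting off $b'$ smoothly far to the right and using monotone convergence.
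\end{proof}

Both Morawetz estimates come from the following pointwise form of the positivity discovered by Tao \cite{Tao}. Let $\beta=\frac{p+3}{p+1}\le\frac54$. For $c\in\R$ put
\begin{equation}\label{Q}
Q_c=(3u_{xx}+cu-\beta u^p)^2+6p(2-\beta)u^{p-1}u_x^2+(3-\beta^2)u^{2p}.
\end{equation}
All three coefficients are positive. Expand the square and use $uu_{xx}=\frac12\rho_{xx}-u_x^2$ and $u^pu_{xx}=\frac1{p+1}(u^{p+1})_{xx}-pu^{p-1}u_x^2$. The result is
\begin{equation}\label{identity}
c^2\rho-c(j+6e)+6q=Q_c-3c\rho_{xx}+\frac{6\beta}{p+1}(u^{p+1})_{xx}.
\end{equation}

\section{Morawetz estimates}

The first estimate controls the mass to the left of a moving line together with the energy to its right. Its weights are modeled on the propagation estimates of linear scattering theory, see Graf \cite{Graf}.

\begin{proposition}\label{prop:cone}
Let $u$ be a smooth solution, $\tau>0$ and $\Lambda\ge1$. Then
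\begin{multline*}
\sup_{t\ge\tau}\Bigl(\int_{x\le-2\Lambda t}\rho\,dx+\frac1\Lambda\int_{x\ge-\Lambda t}e\,dx\Bigr)
+\int_\tau^\infty\int_{\frac54\le\frac{-x}{\Lambda t}\le\frac74}\frac{Q_{-x/t}}{\Lambda^2t}\,dx\,dt\\
\lesssim_\tau\int\min\Bigl\{1,\frac{|x|}\Lambda\Bigr\}\rho(\tau)\,dx+\frac1\Lambda\int(1+x_+)\rho(0)\,dx.
\end{multline*}
\end{proposition}

\begin{proof}
Denote the right-hand side by $\kappa$. Choose a smooth function $\eta$ with $\eta(y)=y$ for $y\le1$, $\eta''<0$ on $(1,2)$, and $\eta'=0$ on $[2,\infty)$. With $y=-x/(\Lambda t)$ and $c=-x/t$, set
\[
a=\eta(y)-y\eta'(y),\qquad b=\frac6\Lambda\eta'(y),\qquad \mathcal K(t)=\int a\rho+be\,dx.
\]
Both weights are non-negative. We have $a=0$ and $b=6/\Lambda$ for $y\le1$, while $a\ge1$ and $b=0$ for $y\ge2$. By \eqref{weight},
\[
\mathcal K'=\int\frac{\eta''(y)}{\Lambda^2t}\bigl(c^2\rho-c(j+6e)+6q\bigr)\,dx+\int a_{xxx}\rho+b_{xxx}e\,dx.
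\]
Insert \eqref{identity} and integrate its last two terms by parts. This gives
\[
\mathcal K'+\int\frac{|\eta''(y)|}{\Lambda^2t}Q_c\,dx\lesssim\frac1{(\Lambda t)^3}\int_{1\le y\le2}\Bigl(\rho+\frac e\Lambda\Bigr)dx.
\]
For $T\ge\tau/2$, the integral of the right-hand side over $[T,2T]$ is $O_\tau(M\Lambda^{-3}T^{-2})$, by \eqref{kato} with $L=4\Lambda T$. Its integral over $[\tau/2,\infty)$ is thus $O_\tau(\kappa)$.

It remains to find $t_1\in[\tau/2,\tau]$ with $\mathcal K(t_1)\lesssim_\tau\kappa$. Put $L=\Lambda\tau$. By \eqref{right} with $t=\tau$, there is $t_1\in[\tau/2,\tau]$ such that
\[
\frac1\Lambda\int_{x\ge-2L}e(t_1)\,dx\lesssim_\tau\kappa.
\]
Next apply \eqref{weight} on $[t_1,\tau]$ to a weight that increases from $-1$ at $x=-L/2$ to $0$ at $x=-L/4$ and is constant elsewhere. We obtain
\[
\int_{x\le-L/2}\rho(t_1)\,dx\le\int_{x\le-L/4}\rho(\tau)\,dx+C\tau L^{-3}M\lesssim_\tau\kappa.
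\]
Since $a(t_1)$ is supported in $x\le-L/2$ and $b(t_1)$ in $x\ge-2L$, the proof is complete.
\end{proof}

The second estimate is an interaction inequality at a fixed length scale $R$. Averaging a localized identity over translations is a device we take from Dodson--Murphy \cite{DM}. For other localizations of Tao's formula, see \cite{Dodson,Foc}. What matters below is that the error term is quadratic in the mass and does not involve the energy.

\begin{proposition}\label{prop:int}
Let $u$ be a smooth solution, $J$ a compact interval and $R>0$. Let $\zeta(x)>0$ be smooth and bounded, and let $\nu(x)\ge0$ satisfy
\[
\nu\lesssim R^{-1}\zeta,\qquad|\zeta^{(i)}|\lesssim R^{1-i}\nu\quad(i=1,2,3).
\]
Define
\[
\fm=\sup_J\int\zeta\rho+\int_J\int\nu(j+R^{-2}\rho),\qquad
\fe=\sup_J\int\zeta e+\int_J\int\nu(q+R^{-2}e).
\]
Then
\begin{equation}\label{morawetz}
\int_J\|\zeta^2u^{k+4}\|_\infty\,dt\lesssim R\,\fm\,\fe+R^{-4}|J|\,\fm^2.
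\end{equation}
\end{proposition}

\begin{proof}
Assume $u\not\equiv0$. Let $\theta_\ell(x)=\operatorname{sech}((x-\ell)/R)$ and write $[F]=\int\zeta\theta_\ell F\,dx$, a function of $(t,\ell)$. Each derivative of $\zeta\theta_\ell$ in $x$ or $\ell$ that occurs below costs a factor $O(R^{-1})$ pointwise. Let $a$ be the odd function with
\[
a'(x-y)=R^{-2}\int\theta_\ell(x)\theta_\ell(y)\,d\ell,
\]
so that $|a^{(i)}|\lesssim R^{-i}$ for $i\ge0$. The functional
\[
\mathcal I(t)=\iint a(x-y)(\zeta\rho)(x)(\zeta e)(y)\,dx\,dy
\]
is $O(\fm\fe)$. By \eqref{laws},
\[
(\zeta\rho)_t+(\zeta\rho)_{xxx}=(\zeta j)_x-\zeta'j+3(\zeta'\rho)_{xx}-3(\zeta''\rho)_x+\zeta'''\rho,
\]
and the same holds for $(e,q)$. In $\mathcal I'$, the two terms containing $a'''$ cancel. The terms containing a derivative of $\zeta$ other than through $(\zeta j)_x$ and $(\zeta q)_x$ have time integral $O(\fm\fe)$. Hence
\begin{equation}\label{int1}
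R^{-2}\int_J\int\bigl([\rho][q]-[j][e]\bigr)\,d\ell\,dt\lesssim\fm\fe.
\end{equation}

For fixed $(t,\ell)$ put
\[
m=[\rho]>0,\qquad h=\tfrac12[j+6e]=[3u_x^2+\beta u^{p+1}],\qquad c=h/m,\qquad \Gamma=m[Q_c].
\]
Since $6[j][e]\le h^2$, the identity \eqref{identity} gives
\begin{equation}\label{int2}
6\bigl([\rho][q]-[j][e]\bigr)\ge6m[q]-h^2=\Gamma-3h[\rho_{xx}]+\frac{6\beta}{p+1}m[(u^{p+1})_{xx}].
\end{equation}
By integration by parts and Cauchy--Schwarz, the last term is at most a constant times
\begin{equation}\label{int3}
R^{-2}m[u^{p+1}]\le R^{-2}m\bigl(m[u^{2p}]\bigr)^{1/2}\lesssim R^{-2}m\Gamma^{1/2}
\end{equation}
in absolute value. For the middle term, write
\[
[\rho_{xx}]=\partial_\ell^2m+O\Bigl(R^{-1}\int\nu\theta_\ell\rho\,dx\Bigr).
\]
As $h\lesssim\fe$, the remainder contributes $O(\fm\fe)$ to \eqref{int1}. The main part is
\[
-3\int h\,\partial_\ell^2m\,d\ell=3\int\partial_\ell h\,\partial_\ell m\,d\ell.
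\]
To bound it from below, integrate the pointwise identity
\[
3u_x^2+\beta u^{p+1}=c\rho+\tfrac32\rho_{xx}-u(3u_{xx}+cu-\beta u^p)
\]
against $\zeta\partial_\ell\theta_\ell$. We find
\[
\partial_\ell h=c\,\partial_\ell m+O(R^{-3}m+R^{-1}\Gamma^{1/2}).
\]
Now $c\ge0$ and $|\partial_\ell m|\le m/R$, so
\[
\partial_\ell h\,\partial_\ell m\ge-CR^{-4}m^2-CR^{-2}m\Gamma^{1/2}.
\]
We insert these bounds in \eqref{int1} and \eqref{int2}, apply Young's inequality, and use $\int m^2\,d\ell\lesssim R\fm^2$. This yields
\begin{equation}\label{int4}
R^{-2}\int_J\int(\Gamma+R^{-4}m^2)\,d\ell\,dt\lesssim\fm\fe+R^{-5}|J|\fm^2.
\end{equation}

Finally, the fundamental theorem of calculus and Cauchy--Schwarz give
\[
\|\zeta\theta_\ell|u|^{\frac{p+3}2}\|_\infty^2\lesssim m[u^{p-1}u_x^2]+R^{-2}m[u^{p+1}]\lesssim\Gamma+R^{-4}m^2,
\]
where we used \eqref{int3}. Averaging over $|\ell-x|\le R$ shows that
\[
\zeta(x)^2u(x)^{k+4}\lesssim R^{-1}\int(\Gamma+R^{-4}m^2)\,d\ell
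\]
for every $x$. Together with \eqref{int4}, this proves \eqref{morawetz}.
\end{proof}

\section{Proof of Theorem \ref{thm:cont}: Uniqueness and scattering}\label{sec:global}

We begin with the uniqueness statement. Exponential weights and smoothing are classical tools for this purpose, see \cite{Kato,GT}. Here the rate of the exponential grows with the size of the region, which lets us allow growth on the left.

\begin{proposition}\label{prop:unique}
Let $0<s_1<1$ and $\gamma<1+\frac23s_1$. Let $u,\tilde u\in C([\tau,T];L^2)$ be distributional solutions with $u(\tau)=\tilde u(\tau)$. Suppose that both satisfy, for all $X\ge1$,
\begin{equation}\label{class}
\begin{gathered}
\sup_t\int x_+u^2\,dx<\infty,\qquad\sup_t\int_{x\ge-X}u_x^2\,dx\lesssim X^{1-s_1},\\
\int_\tau^T\|u(t)\|_{L^\infty(x\ge-X)}^{4(k-1)/3}\,dt\lesssim X^\gamma.
\end{gathered}
\end{equation}
Then $u=\tilde u$.
\end{proposition}

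\begin{proof}
Constants may depend on the two solutions, but not on the parameters $X\ge4$ and $1\le a\le X$. The difference $w=u-\tilde u$ solves
\[
w_t+w_{xxx}=(Vw)_x,\qquad V=p\int_0^1(\tilde u+\vartheta w)^k\,d\vartheta\ge0.
\]
For $x\ge0$ we have $u(x)^4\lesssim\|u\|_{L^2(x,\infty)}^2\|u_x\|_{L^2(x,\infty)}^2\lesssim\la x\ra^{-1}$, and therefore
\begin{equation}\label{Vright}
V^2\lesssim\la x\ra^{-2}\qquad(x\ge0).
\end{equation}
By \eqref{class}, the function $B(t)=\|V(t)\|_{H^1(-X,1)}$ is bounded by a power of $X$, and
\begin{equation}\label{Vleft}
\int_\tau^TB^{4/3}\,dt\lesssim X^{\gamma+\frac23(1-s_1)}=o(X^{5/3})\qquad(X\to\infty).
\end{equation}

Fix a smooth function $b>0$ with $b=1$ on $(-\infty,1]$ and $b=x^{-2}$ for $x\ge2$. Let $\theta$ be smooth and non-decreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$. We use the bounded, non-decreasing weight
\[
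\Phi(x)=\theta(x+X)\exp\Bigl(a\int_0^xb\Bigr).
\]
On a neighborhood of its support, $w$ and $Vw$ lie in $L^\infty_tH^1_x$. Mollification in $x$ therefore justifies the identity
\begin{equation}\label{diff}
\frac d{dt}\int\Phi w^2+3\int\Phi'w_x^2+\int\Phi'Vw^2=\int\Phi'''w^2+\int\Phi V_xw^2.
\end{equation}
The interval $[-X,-X+1]$ contributes $O(X^Ce^{-a(X-1)})$ to the right-hand side. For $x\ge-X+1$ we have $\Phi'=ab\Phi$ and $|\Phi'''|\lesssim a^3\Phi$.

In the last term of \eqref{diff}, split $V=\theta V+(1-\theta)V$. Integration by parts and \eqref{Vright} give
\[
\int\Phi(\theta V)_xw^2\le2\int_{x\ge0}\Phi V|ww_x|\le\int\Phi'w_x^2+C\int\Phi w^2.
\]
For the other part, work on $[-X+1,1]$, where $\Phi=e^{ax}$, and put $W=e^{ax/2}w$. On this interval the Gagliardo--Nirenberg and Young inequalities give
\begin{align*}
\int\bigl|((1-\theta)V)_x\bigr|W^2&\le CB\|W\|_{L^2}^{3/2}\|W\|_{H^1}^{1/2}\\
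&\le\int\Phi'w_x^2+C\bigl(a^3+a^{-1/3}B^{4/3}\bigr)\int\Phi w^2,
\end{align*}
because $a\|W\|_{H^1}^2\lesssim\int\Phi'w_x^2+a^3\int\Phi w^2$.

We apply Gronwall's inequality and use $\Phi\ge e^{-aX/4}$ for $x\ge-X/4$. For $t\in[\tau,T]$ this gives
\[
\int_{x\ge-X/4}w(t)^2\,dx\lesssim X^C\exp\Bigl(-\frac{aX}2+Ca^3(T-\tau)+Ca^{-1/3}\int_\tau^TB^{4/3}\,dt'\Bigr).
\]
Take $a=\eps X^{1/2}$, where $\eps>0$ is fixed so that $C\eps^2(T-\tau)\le\frac14$. By \eqref{Vleft}, the exponent is at most $-\frac\eps4X^{3/2}+o(X^{3/2})$. Letting $X\to\infty$ shows that $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Constants may depend on $\tau$ and on the bound \eqref{hyp}, which also controls the mass. They never depend on $n$.

\medskip
\noindent\textbf{Step 1: Bounds on finite time intervals.}
Fix $s_1$ with $s_*<s_1<\min\{s,\frac25\}$, and fix $T>\tau$. In this step we write $u$ for $u_n$ and let constants depend on $T$. Proposition~\ref{prop:cone}, \eqref{kato} and \eqref{right} give $\int x_+\rho\lesssim1$ on $[\tau,T]$. They also give, for $Y\ge1$,
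\begin{equation}\label{zones}
\sup_{[\tau,T]}\int_{|x|\ge Y}\rho\lesssim Y^{-s_1},\quad
\sup_{[\tau,T]}\int_{x\ge-Y}e\lesssim Y^{1-s_1},\quad
\int_\tau^T\int_{|x|\le Y}q\lesssim Y^{2-s_1}.
\end{equation}
For $X\ge1$, apply Proposition~\ref{prop:int} on $[\tau,T]$ with
\[
\zeta=\frac{X\la x\ra}{X^2+\la x\ra^2},\qquad\nu=\frac\zeta{\la x\ra},\qquad R=X^{-1/5}.
\]
Where $\la x\ra\sim Y$, we have $\zeta\sim\min\{Y/X,X/Y\}$. Summing \eqref{zones} over dyadic $Y$, we get
\[
\fm\lesssim X^{-s_1}+R^{-2}X^{-1}\lesssim X^{-s_1},\qquad
\fe\lesssim X^{1-s_1}+R^{-2}X^{-s_1}\lesssim X^{1-s_1}.
\]
Both terms on the right of \eqref{morawetz} are then $O(X^{4/5-2s_1})$. We sum over dyadic scales up to $X$. Since $u$ is bounded on $x\ge0$, it follows that
\[
\int_\tau^T\|u\|_{L^\infty(x\ge-X)}^{k+4}\,dt\lesssim X^{\frac45-2s_1}.
\]
Also $|\partial_x|u|^{(k+4)/2}|\lesssim e$, so that $\|u\|_{L^\infty(x\ge-X)}^{k+4}\lesssim X^{2(1-s_1)}$. As $\frac43(k-1)=k+4+\frac{k-16}3$, we conclude that \eqref{class} holds with
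\[
\gamma=\frac45-2s_1+(1-s_1)\frac{2(k-16)_+}{3(k+4)}.
\]
The inequality $\gamma<1+\frac23s_1$ is clear for $k\le16$. For $k>16$ it is equivalent to $s_1>\frac{7k-172}{50k}$, which holds by our choice of $s_1$.

\medskip
\noindent\textbf{Step 2: Convergence.}
By \eqref{zones}, the functions $u_n(t)$ with $t\in[\tau,T]$ lie in a compact subset of $L^2$. Moreover, $\partial_tu_n$ is bounded in $L^\infty_tH^{-2}(-Y,Y)$ for each $Y$. By the Arzel\`a--Ascoli theorem, $(u_n)$ is precompact in $C([\tau,T];L^2)$. Convergent subsequences also converge locally uniformly, by interpolation with the local $H^1$ bounds. Every limit point is therefore a solution, and it satisfies \eqref{class} by lower semicontinuity.

Proposition~\ref{prop:unique} now shows that the whole sequence converges, and that the limit $u$ is determined by $u(\tau)$. The limit has constant mass. Since $\partial_x^2u_n$ converges weakly in $L^2_{\mathrm{loc}}$, the estimate of Proposition~\ref{prop:cone} passes to $u$, with right-hand side
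\[
\kappa_\Lambda=\int\min\Bigl\{1,\frac{|x|}\Lambda\Bigr\}u(\tau)^2\,dx+\frac1\Lambda.
\]

\medskip
\noindent\textbf{Step 3: High frequencies.}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $(-\infty,\frac54]$ and $\chi=0$ on $[\frac74,\infty)$. Set $\chi_\Lambda=\chi(-x/(\Lambda t))$. For $\Lambda\ge2$ and $t\ge\tau$, Step 2 gives
\begin{equation}\label{split}
\|(1-\chi_\Lambda)u(t)\|_2^2+\Lambda^{-1}\|\partial_x(\chi_\Lambda u)(t)\|_2^2\lesssim\kappa_\Lambda.
\end{equation}
Taking $\Lambda=\lambda^2$, we obtain
\begin{equation}\label{tails}
\sum_{\lambda\ge2}\lambda^{2s}\sup_{t\ge\tau}\|P_{>\lambda}u(t)\|_2^2\lesssim\sum_{\lambda\ge2}\lambda^{2s}\kappa_{\lambda^2}\lesssim1+\int\la x\ra^su(\tau)^2\,dx<\infty.
\end{equation}
Thus $u\in C([\tau,\infty);H^s)$, and it remains only to prove that $S(-t)u(t)$ converges in $L^2$.

\medskip
\noindent\textbf{Step 4: The nonlinearity at large times.}
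Let $T\ge T_0=\max\{1,\tau\}$ and $J=[T,2T]$. From now on constants are independent of $T$. For $L\ge2T$, Proposition~\ref{prop:cone} and \eqref{kato} give
\begin{equation}\label{late}
\sup_J\int_{x\ge-L}e\lesssim\frac LT,\qquad\int_J\int_{|x|\le L}q\lesssim\frac{L^2}T,
\end{equation}
first for $u_n$ and then for $u$. Apply Proposition~\ref{prop:int} to $u_n$ with
\[
\zeta=\frac1{1+\exp(-x/T)},\qquad\nu=T^{-1}\exp(-|x|/T),\qquad R=T^{1/5}.
\]
By \eqref{late}, $\fm+\fe\lesssim1$. For integers $i\ge1$ define
\[
A_i(t)=\|u(t)\|_{L^\infty(x\ge-iT)},\qquad N_i=\int_J\int_{x\ge-iT}|u|^5|u_x|\,dx\,dt.
\]
We pass to the limit in \eqref{morawetz}, and use \eqref{late} and the fundamental theorem of calculus. With constants depending on $i$, this gives
\begin{equation}\label{Ai}
\int_JA_i^{k+4}\lesssim T^{1/5},\qquad A_i\lesssim1,\qquad\int_JA_i^6\lesssim N_i\lesssim T.
\end{equation}

We improve the last bound by iteration. Let $\theta(x)$ be a cutoff at scale $T$ that equals $1$ for $x\ge-iT$ and vanishes for $x\le-(i+1)T$. Then $w=\theta u$ solves $w_t+w_{xxx}=H_x+G$, where
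\[
H=\theta u^p,\qquad G=\theta'(3u_{xx}-u^p)+3\theta''u_x+\theta'''u.
\]
By \eqref{late}, $\|G\|_{L^1_tL^2_x(J)}\lesssim1$ and $\|H\|_1+\|H_x\|_1\lesssim A_{i+1}^{k-1}\lesssim A_{i+1}^5$. A dyadic decomposition shows that
\begin{equation}\label{interp}
\||\partial_x|^{3/4}H\|_1\lesssim\|H\|_1^{1/4}\|H_x\|_1^{3/4}.
\end{equation}
Divide $J$ into at most $1+\int_JA_{i+1}^{20/3}$ intervals, on each of which the integral of $A_{i+1}^{20/3}$ is at most $1$. On each interval, \eqref{lin1} and H\"older's inequality give $\iint|w|^5|w_x|\lesssim1$. Define $\vartheta\in(0,1)$ by $\frac{20}3=6\vartheta+(k+4)(1-\vartheta)$. Summing over the intervals and using \eqref{Ai}, we find
\[
N_i\lesssim_i1+\int_JA_{i+1}^{20/3}\lesssim_i1+N_{i+1}^\vartheta T^{(1-\vartheta)/5}.
\]
Finitely many applications, starting from the bound $O(T)$, yield
\begin{equation}\label{Ni}
N_i\lesssim_{i,\eps}T^{\frac15+\eps}\qquad\text{for all }i\ge1,\ \eps>0.
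\end{equation}

Now fix $\Lambda\ge2$ and put
\[
H_\Lambda=\chi_\Lambda u^p,\qquad F(t)=\||\partial_x|^{3/4}H_\Lambda(t)\|_1.
\]
For a fixed $i\ge4\Lambda$ we have
\[
\int_J\|H_\Lambda\|_1\lesssim\int_JA_i^5\lesssim T^{1/6}N_i^{5/6},\qquad\int_J\|\partial_xH_\Lambda\|_1\lesssim1+N_i.
\]
By \eqref{interp}, $\int_JF\lesssim T^{1/24}(1+N_i)^{23/24}$. Since $\frac1{24}+\frac{23}{120}=\frac7{30}<\frac6{25}$, the bound \eqref{Ni} implies
\begin{equation}\label{F}
\int_T^{2T}F(t)\,dt\lesssim_\Lambda T^{6/25}.
\end{equation}
What we need is that this exponent is smaller than $\frac14$.

\medskip
\noindent\textbf{Step 5: Scattering.}
Let $\delta>0$. By \eqref{tails} and \eqref{split}, we can choose $\lambda$ and then $\Lambda\ge C_0\lambda^2$ such that
\[
z(t)=S(-t)P_{\le\lambda}(\chi_\Lambda u)(t)
\]
satisfies $\|z(t)-S(-t)u(t)\|_2\le\delta$ for all $t\ge T_0$. Constants may now depend on $\lambda$ and $\Lambda$.

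Since $\partial_t\chi_\Lambda=-\frac xt\partial_x\chi_\Lambda$, we have $(\partial_t+\partial_x^3)(\chi_\Lambda u)=\partial_xH_\Lambda+G_\Lambda$, where
\[
G_\Lambda=(\partial_x\chi_\Lambda)\Bigl(3u_{xx}-\frac xtu-u^p\Bigr)+3(\partial_x^2\chi_\Lambda)u_x+(\partial_x^3\chi_\Lambda)u.
\]
By \eqref{Q}, the square of the expression in large parentheses is $O(Q_{-x/t})$. Proposition~\ref{prop:cone} therefore gives $\int_{T_0}^\infty t\|G_\Lambda\|_2^2\,dt<\infty$. By Lemma~\ref{lem:prop} and duality, $\int_{T_0}^tS(-t')P_{\le\lambda}G_\Lambda\,dt'$ converges in $L^2$ as $t\to\infty$. So $z(t)$ differs by a convergent function from
\[
d(t)=\int_{T_0}^tS(-t')P_{\le\lambda}\partial_xH_\Lambda(t')\,dt'.
\]
In particular, $d$ is bounded in $L^2$. If $\widehat f\in C_c^\infty(\R\setminus\{0\})$, then \eqref{disp} gives $|(d'(t),f)|\lesssim_ft^{-1/2}F(t)$, which is integrable by \eqref{F}. Hence $d(t)$ has a weak limit $d_\infty$.

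We next pair the past with the future, as in the double Duhamel argument of \cite{CKSTT}. By \eqref{disp},
\[
\bigl|(d(t),d_\infty-d(t))\bigr|\lesssim\Psi(t):=\int_{T_0}^t\int_t^\infty\frac{F(t_1)F(t_2)}{(t_2-t_1)^{1/2}}\,dt_2\,dt_1.
\]
The set of $t\in[T,2T]$ with $t_1<t<t_2$ has measure at most $\min\{T,t_2-t_1\}$. Therefore \eqref{F} gives
\[
\frac1T\int_T^{2T}\Psi\,dt\lesssim\int_{T_0}^{2T}F(t_1)\,dt_1\int_T^\infty\frac{F(t_2)}{t_2^{1/2}}\,dt_2\lesssim T^{-1/50}.
\]
So $\Psi\to0$ along some sequence of times tending to infinity. Along that sequence $\|d(t)\|_2\to\|d_\infty\|_2$, and $d(t)$ converges strongly.

It follows that $z(t)$ converges weakly to some $z_\infty$ as $t\to\infty$, and strongly along a sequence. As $\|u(t)\|_2=M^{1/2}$, we have $\|z(t)\|_2\le M^{1/2}$ and $\|z_\infty\|_2\ge M^{1/2}-\delta$. Hence
\[
\limsup_{t\to\infty}\|z(t)-z_\infty\|_2^2=\limsup_{t\to\infty}\|z(t)\|_2^2-\|z_\infty\|_2^2\le2M^{1/2}\delta.
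\]
Since $\delta$ was arbitrary, $S(-t)u(t)$ is Cauchy in $L^2$. By \eqref{tails}, it converges in $H^s$.
\end{proof}

\section{Proof of Theorem \ref{thm:det}: The initial time interval}\label{sec:local}

For $0<\tau\le1$, let $Z$ be the Banach space of functions on $[-\tau,\tau]\times\R$ with norm
\[
\|u\|_Z=\sup_\lambda\Bigl(\lambda^{1+s}\|P_\lambda u\|_{L^\infty_xL^2_t}+\lambda^{-\alpha}\|P_\lambda u\|_{L^k_xL^\infty_t}\Bigr).
\]

\begin{lemma}\label{lem:multi}
Assume \eqref{alpha}. Then $\|u\|_{L^{k+2}_{t,x}}\lesssim\|u\|_Z$. There are $\eps>0$ and $\sigma>\max\{s,\frac12-\frac1k-\alpha\}$ such that, for every interval $J\subset[-\tau,\tau]$,
\begin{equation}\label{multi}
\|P_\lambda(v_1\cdots v_p)\|_{L^1_xL^2_t(J)}\lesssim|J|^\eps\lambda^{-\sigma}\prod_{i=1}^p\|v_i\|_Z.
\end{equation}
\end{lemma}

\begin{proof}
Normalize all $Z$ norms to be $1$. H\"older's inequality gives $\|P_\lambda u\|_{L^{k+2}_{t,x}}^{k+2}\le\lambda^{-2-2s+k\alpha}$, and the first claim follows by summation.

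By Bernstein's inequality, $\|P_\mu v_i\|_{L^\infty_{t,x}}\lesssim\mu^{\alpha+1/k}$. For $0<\eps<\frac12$ we thus have
\[
\|P_\mu v_i\|_{L^\infty_xL^2_t(J)}\lesssim\min\{\mu^{-1-s},|J|^{1/2}\mu^{\alpha+1/k}\}\le|J|^\eps\mu^{-1-s+4\eps}.
\]
Decompose each factor in \eqref{multi} dyadically. The largest frequency $\mu$ satisfies $\mu\gtrsim\lambda$. Place that factor in $L^\infty_xL^2_t$ and the other $k$ factors in $L^k_xL^\infty_t$. Summing over the smaller frequencies gives $|J|^\eps\mu^{-\sigma}$, where $\sigma=1+s-k\alpha-4\eps$. By \eqref{alpha}, $\sigma$ has the stated size when $\eps$ is small. Now sum over $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Increase $\alpha$ slightly, keeping \eqref{alpha}. Then \eqref{maxhyp} and \eqref{lin2} show that $S(t)P_{\le N}u_0\to S(t)u_0$ in $Z$, with norms bounded uniformly in $N$ and $\tau$.

By \eqref{lin2} and Lemma~\ref{lem:multi}, the map
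\[
(v_1,\dots,v_p)\mapsto\int_0^tS(t-t')\partial_x(v_1\cdots v_p)\,dt'
\]
sends $Z^p$ to $Z\cap C([-\tau,\tau];H^s)$ with norm $O(\tau^\eps)$. For a small $\tau$ independent of $N$, the contraction principle gives solutions $u$ and $u_N$ with data $u_0$ and $P_{\le N}u_0$. It also gives $u_N\to u$ in $Z\cap C([-\tau,\tau];H^s)$. Applying \eqref{multi} on successive short intervals shows that solutions are unique in $Z$. Smooth solutions belong to $Z$ by \eqref{lin2}, so $u_N$ is the smooth solution with data $P_{\le N}u_0$.

We verify \eqref{hyp}. Its first term is bounded because the operators $P_{\le N}$ are uniformly bounded on $L^2(\la x\ra\,dx)$. For the second term, put
\[
d_\lambda=\|P_\lambda u_0\|_2+\lambda^{-\sigma},\qquad\text{so that}\qquad\sum_\lambda\lambda^{2s}d_\lambda^2<\infty.
\]
The first two norms in \eqref{lin2}, together with \eqref{multi}, give for $Y\ge1$
\[
\|\partial_xP_\lambda u_N\|_{L^2([0,\tau]\times[-Y,Y])}\lesssim\min\{\lambda,Y^{1/2}\}d_\lambda.
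\]
Summing over dyadic $Y$ and applying Schur's test, we obtain
\[
\int_0^\tau\int\la x\ra^{s-1}(\partial_xu_N)^2\lesssim\sum_YY^{s-1}\Bigl(\sum_\lambda\min\{\lambda,Y^{1/2}\}d_\lambda\Bigr)^2\lesssim\sum_\lambda\lambda^{2s}d_\lambda^2.
\]
By Lemma~\ref{lem:multi}, $u_N$ is also bounded in $L^{k+2}_{t,x}$. Hence $\int_0^\tau\int\la x\ra^{s-1}j$ is bounded uniformly in $N$. Using \eqref{weight} with bounded approximations of $\la x\ra^s$, we conclude that
\[
\sup_N\int\la x\ra^su_N(\tau)^2\,dx<\infty.
\]

Theorem~\ref{thm:cont} now gives convergence, uniqueness and scattering for $t\ge\tau$. The same argument applies to $u_N(-t,-x)$. Since $u_N^p\to u^p$ in $L^1_{\mathrm{loc}}(\R^2)$, the limit solves \eqref{gkdv} on all of $\R\times\R$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: Almost sure bounds}

It remains to check \eqref{maxhyp} for the random data. Time norms in this section are taken over $[-1,1]$. As in Dodson--L\"uhrmann--Mendelson \cite{DLM}, we use a Sobolev inequality to replace a supremum by a finite Lebesgue exponent, and then pass to a square function.

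\begin{lemma}\label{lem:square}
Let $z_n=S(t)P_\lambda h_n$ with $h_n\in L^2$. For every $\eps>0$,
\[
\E\Bigl\|\sum_ng_nz_n\Bigr\|_{L^k_xL^\infty_t}\lesssim_\eps\lambda^\eps\Bigl\|\Bigl(\sum_n|z_n|^2\Bigr)^{1/2}\Bigr\|_{L^k_xL^\infty_t}.
\]
\end{lemma}

\begin{proof}
Let $z=\sum g_nz_n$ and fix a finite $b\ge\max\{k,3/\eps\}$. Sobolev's inequality on time intervals of length $\lambda^{-3}$ gives
\[
\|z\|_{L^k_xL^\infty_t}\lesssim\lambda^{3/b}\bigl(\|z\|_{L^k_xL^b_t}+\lambda^{-3}\|z_t\|_{L^k_xL^b_t}\bigr)\lesssim\lambda^\eps\|z\|_{L^k_xL^b_t}.
\]
In the last step we used that $z_t=-z_{xxx}$ is the spatial convolution of $z$ with a kernel of $L^1$ norm $O(\lambda^3)$. Minkowski's inequality and the Gaussian moment bound $\|z(t,x)\|_{L^b_\omega}\lesssim_b(\sum|z_n(t,x)|^2)^{1/2}$ finish the proof.
\end{proof}

\begin{proposition}\label{prop:random}
Let $\eps>0$, $f\in H^s$ and $r>\frac12$. For $\lambda\ge2$,
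\begin{align}
\E\|S(t)P_\lambda f^\omega\|_{L^k_xL^\infty_t}&\lesssim_\eps\lambda^{\frac1k-s+\eps}\|f\|_{H^s},\label{ran1}\\
\E\|S(t)P_\lambda\phi_r^\omega\|_{L^k_xL^\infty_t}&\lesssim_{\eps,r,\phi}\lambda^\eps.\label{ran2}
\end{align}
\end{proposition}

\begin{proof}
For \eqref{ran1}, take $z_n=S(t)P_\lambda f_n$. Its Fourier support has bounded length, so $\|z_n\|_{L^\infty_{t,x}}\lesssim\|P_\lambda f_n\|_2$. Interpolation with \eqref{max} gives $\|z_n\|_{L^k_xL^\infty_t}\lesssim\lambda^{1/k}\|P_\lambda f_n\|_2$. Now apply Lemma~\ref{lem:square} and Minkowski's inequality.

For \eqref{ran2}, take $z_n=\la n\ra^{-r}S(t)P_\lambda(\phi e^{inx})$. If $|n|<\lambda/4$, then $\|P_\lambda(\phi e^{inx})\|_2\lesssim\lambda^{-10}$. By \eqref{lin2}, these terms contribute $O(1)$ to the norm of the square function.

For the remaining terms, let $K_t$ be the kernel of $S(t)P_\lambda$. We have
\[
\|K_t\|_2^2\lesssim\lambda,\qquad|K_t(x)|^2\lesssim\lambda/|x|.
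\]
The second bound follows from integration by parts when $\lambda^2|t|\ll|x|$, and from the van der Corput estimate $|K_t|\lesssim(\lambda|t|)^{-1/2}$ otherwise. Applying Bessel's inequality on the finitely many periods that meet the support of $\phi$, we get
\[
\sum_{|n|\ge\lambda/4}|z_n(t,x)|^2\lesssim\lambda^{-2r}\int|K_t(x-y)\phi(y)|^2\,dy\lesssim\lambda^{1-2r}\la x\ra^{-1}.
\]
Since $\la x\ra^{-1/2}\in L^k$, Lemma~\ref{lem:square} gives \eqref{ran2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The map $\widehat f\mapsto(\psi(\cdot-n)\widehat f\,)_n$ is bounded from $H^m$ to $\ell^2(H^m)$ for $m=0$ and $m=1$, and hence for $m=\frac12$. Consequently
\[
\E\bigl(\|f^\omega\|_{H^s}^2+\|\la x\ra^{1/2}f^\omega\|_2^2\bigr)\lesssim\|f\|_{H^s}^2+\|\la x\ra^{1/2}f\|_2^2<\infty.
\]
The inequality $(k-1)(\frac1k-s)<\frac12+\frac1k+s$ is equivalent to $s>s_c/k$. We can therefore choose $\alpha>\max\{\frac1k-s,0\}$ satisfying \eqref{alpha}. By \eqref{ran1},
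\[
\E\sum_{\lambda\ge2}\lambda^{-\alpha}\|S(t)P_\lambda f^\omega\|_{L^k_xL^\infty_t}<\infty.
\]
The term $\lambda=1$ is finite by \eqref{lin2}. So the hypotheses of Theorem~\ref{thm:det} hold almost surely.

(ii) The function $\phi_r^\omega$ is compactly supported and almost surely belongs to $H^s$. By \eqref{ran2} and the same summation, \eqref{maxhyp} holds almost surely with $\alpha=\frac1{2k}$. This value satisfies \eqref{alpha}, and Theorem~\ref{thm:det} applies.
\end{proof}

\end{document}
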